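# Faithful unitary representations of Lie supergroups and the classification of unitary Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite-dimensional Lie supergroup has a faithful unitary representation if and only if no nontrivial sum of squares of odd elements vanishes in its Lie superalgebra. No compactness, reductivity or connectedness is assumed. For compact Lie superalgebras the representation can be chosen finite-dimensional. We deduce a complete list of the unitary Lie superalgebras, which completes and corrects the structure theorem of Azam and Neeb.

## 1. Introduction

Lie superalgebras $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ are real and finite-dimensional. A *Lie supergroup* is a Harish-Chandra pair $(G,\mathfrak g)$ with $G$ a second countable Lie group. As in [AN], $\mathfrak g$ is *compact* if $e^{\operatorname{ad}\mathfrak g_0}$ generates a relatively compact subgroup of $\mathrm{GL}(\mathfrak g)$, and *unitary* if it embeds in some $\mathfrak u(p|q)$. We call $\mathfrak g$ **positive** if
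$$X_1,\dots,X_k\in\mathfrak g_1,\quad \sum_j[X_j,X_j]=0\quad\Longrightarrow\quad X_1=\dots=X_k=0 .$$

### Previous results

Azam and Neeb proved that unitary Lie superalgebras are compact and positive [AN, Lemma 3.4]. Assuming $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$, they decomposed $[\mathfrak g,\mathfrak g]$ into ideals, gave a list of these ideals, and showed that each member of the list is unitary [AN, Theorems 4.8, 5.2, 5.4]. They did not decide which algebras assembled from these ideals are unitary.

For general Lie supergroups, Neeb and Salmasian proved that positivity is necessary for the existence of a faithful unitary representation [NS, §6.1]; see also [Ne25, §6.3]. Existence and classification results are known for particular families:

- super semidirect products [CCTV];
- nilpotent supergroups [Sa];
- current superalgebras [NY];
- basic classical superalgebras [Ja, GV, Sc, GPRZ].

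I know of no general converse to the necessary condition.

### New results

**Theorem A.** *For any Lie supergroup $(G,\mathfrak g)$, the following are equivalent:*

1. *It has a unitary representation that is injective on both $G$ and $\mathfrak g$.*
2. *No nonzero element of $\mathfrak g$ is killed by all unitary representations.*
3. *$\mathfrak g$ is positive.*

*In general, the common kernel in $\mathfrak g$ of all unitary representations is the smallest $G$-invariant ideal $\mathfrak r$ such that $\mathfrak g/\mathfrak r$ is positive and $\mathfrak r_0$ is the Lie algebra of a closed subgroup of $G$.*

**Theorem B.** *A Lie superalgebra is unitary if and only if it is compact and positive. A Lie supergroup $(G,\mathfrak g)$ with $G$ compact has a faithful finite-dimensional unitary representation if and only if $\mathfrak g$ is positive.*

**Theorem C**, stated in Section 5, lists all unitary Lie superalgebras explicitly, without assuming $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$. The list includes central extensions of $\mathfrak{psu}(2|2)$ that are missing from [AN, Theorem 5.2].

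The proofs of Theorems A and B use no classification. We induce a lowest weight representation from $\mathfrak g_0$ to $\mathfrak g$ and give it a Hermitian form using a conditional expectation, as in Rieffel induction [Ri]. For large weights, the form on the first few weight spaces approaches the trace form of a Clifford algebra, and so is positive there. We then show that this forces the whole form to be positive semidefinite.

Several ingredients on the even side are classical ideas: Harish-Chandra's holomorphic discrete series, peak sections as used by Tian, Malcev's description of dense subgroups, and ellipticity of interior points of invariant cones (see [Ne00]). We prove the versions that we need.

## 2. Preliminaries

### 2.1. Positive functionals

Call $\xi\in\mathfrak g_0^*$ *positive* if $\xi([X,X])>0$ for all $0\ne X\in\mathfrak g_1$. Such a functional exists if and only if $\mathfrak g$ is positive. Indeed, positivity of $\mathfrak g$ says that the compact convex hull of $\{[X,X]:\|X\|=1\}$ does not contain $0$, and this holds exactly when a functional strictly separates the hull from $0$.

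### 2.2. Unitary representations

Inner products are antilinear in the first variable. A *unitary representation* of $(G,\mathfrak g)$ consists of the following data [CCTV, NS]:

- a unitary representation $\pi$ of $G$ by even operators on a graded Hilbert space $\mathcal H$;
- a linear map $\rho$ from $\mathfrak g_1$ to the odd symmetric operators on the Fréchet space $\mathcal H^\infty$ of smooth vectors.

They must satisfy
$$\rho(X)\rho(Y)+\rho(Y)\rho(X)=-i\,d\pi([X,Y]),\qquad \pi(g)\rho(X)\pi(g)^{-1}=\rho(\operatorname{Ad}(g)X).$$
In particular,
$$2\|\rho(X)w\|^2=-i\langle w,d\pi([X,X])w\rangle. \tag{1}$$
Hence the quotient of $\mathfrak g$ by the kernel of a unitary representation is positive. Also, if $\mathfrak g$ is positive and $d\pi$ is injective, then $\rho$ is injective. When $\dim\mathcal H=p|q$, the map $y+X\mapsto d\pi(y)+e^{\pi i/4}\rho(X)$ is a homomorphism into $\mathfrak u(p|q)$.

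Put $\mathcal A=U(\mathfrak g_{\mathbb C})$ and $\mathcal B=U(\mathfrak g_{0,\mathbb C})$. For $X\in\mathfrak g_1$ put $\hat X=e^{-\pi i/4}X$, so that
$$\hat X\hat Y+\hat Y\hat X=-i[X,Y]. \tag{2}$$
The algebra $\mathcal A$ has an antilinear involution with $(ab)^*=b^*a^*$, $\hat X^*=\hat X$, and $y^*=-y$ for $y\in\mathfrak g_0$.

**Lemma 1.** *Let $\pi$ be an even unitary representation of $G$. Let $\mathcal D$ be a graded subspace that is dense in the Fréchet space $\mathcal H^\infty$. Suppose $\mathcal D$ has a graded $\mathcal A$-module structure extending $d\pi$, with each $\hat X$ symmetric. Suppose also that either $G$ is connected, or $\mathcal D$ is $G$-invariant and the action is $G$-equivariant. Then the action extends to a unitary representation of $(G,\mathfrak g)$.*

*Proof.* For $b\in\mathcal B$ we can write $b\hat X=\sum_j\hat X_jb_j$ with $b_j\in\mathcal B$. Together with (1), which holds on $\mathcal D$, this shows that $\hat X$ is continuous in the topology of $\mathcal H^\infty$. Its continuous extension $\rho(X)$ is symmetric and satisfies the same relations.

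In the second case, equivariance extends by continuity. In the first case it holds because $t\mapsto\pi(\exp ty)\rho(e^{-t\operatorname{ad}y}X)\pi(\exp(-ty))w$ has derivative zero for $y\in\mathfrak g_0$ and $w\in\mathcal H^\infty$. ∎

We use two standard facts from [Po]. A vector whose orbit map is weakly smooth is smooth. A $G$-invariant subspace of $\mathcal H^\infty$ that is dense in $\mathcal H$ is dense in $\mathcal H^\infty$. In particular, Lemma 1 allows us to form Hilbert direct sums.

**Lemma 2.** *Let $\mathfrak g$ be positive. Let $M\subseteq G$ be a closed normal subgroup whose Lie algebra $\mathfrak m$ contains $[\mathfrak g_1,\mathfrak g_1]$. If $(M,\mathfrak m\oplus\mathfrak g_1)$ has a faithful unitary representation $(\pi,\rho,\mathcal K)$, then so does $(G,\mathfrak g)$. It can be taken finite-dimensional if $\dim\mathcal K$ and $[G:M]$ are finite.*

*Proof.* We use the induction of [CCTV, §3.2]. Let $\mathcal D$ consist of the smooth maps $f:G\to\mathcal K$ that have compact support modulo $M$ and satisfy $f(gm)=\pi(m)^{-1}f(g)$. Such maps are smooth as maps into $\mathcal K^\infty$. Give $\mathcal D$ the $L^2$ inner product for a left Haar measure on $G/M$, and set
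$$(\tilde\pi(g')f)(g)=f(g'^{-1}g),\qquad(\tilde\rho(X)f)(g)=\rho(\operatorname{Ad}(g)^{-1}X)f(g).$$
For $y\in\mathfrak m$ we have $(d\tilde\pi(y)f)(g)=d\pi(\operatorname{Ad}(g)^{-1}y)f(g)$. Thus (2) holds, and Lemma 1 gives a unitary representation on the completion.

An element outside $M$ moves the support of some $f$. For $m\in M$ we have $(\tilde\pi(m)f)(1)=\pi(m)f(1)$, and the values $f(1)$ are dense in $\mathcal K$. So $\tilde\pi$ is injective, and hence so are $d\tilde\pi$ and $\tilde\rho$. ∎

### 2.3. A conditional expectation

Let $\Lambda$ be the ordinary exterior algebra of the vector space $\mathfrak g_{1,\mathbb C}$. Define $\sigma:\Lambda\to\mathcal A$ by
$$\sigma(X_1\wedge\dots\wedge X_k)=\frac1{k!}\sum_{\tau\in S_k}\operatorname{sgn}(\tau)\,\hat X_{\tau(1)}\cdots\hat X_{\tau(k)}.$$
By the Poincaré–Birkhoff–Witt (PBW) theorem, $u\otimes b\mapsto\sigma(u)b$ is a bijection $\Lambda\otimes\mathcal B\to\mathcal A$. Each $\sigma(\Lambda^k)$ is stable under $\operatorname{ad}\mathfrak g_0$ and under $*$. Hence $\sigma(\Lambda^k)\mathcal B=\mathcal B\sigma(\Lambda^k)$ is a $*$-stable $\mathcal B$-bimodule.

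Let $E:\mathcal A\to\mathcal B$ be the projection onto the summand $k=0$. It kills odd elements and satisfies
$$E(bab')=bE(a)b',\qquad E(a^*)=E(a)^*\qquad(a\in\mathcal A,\ b,b'\in\mathcal B).\tag{3}$$

Let $\mathcal B_d$ be the usual filtration of $\mathcal B$. The *$d$-symbol* of $b\in\mathcal B_d$ is its image in $\mathcal B_d/\mathcal B_{d-1}$, viewed as a polynomial on $\mathfrak g_{0,\mathbb C}^*$.

**Lemma 3.** *Let $\omega\in\mathfrak g_0^*$ be positive. Choose a basis $(X_a)$ of $\mathfrak g_1$ with $\omega([X_a,X_b])=2\delta_{ab}$. For $I=\{a_1<\dots<a_k\}$ put $e_I=\sigma(X_{a_1}\wedge\dots\wedge X_{a_k})$.*

*If $|I|+|J|$ is odd, then $E(e_I^*e_J)=0$. If $|I|+|J|=2d$, then $E(e_I^*e_J)\in\mathcal B_d$, and its $d$-symbol has value $\delta_{IJ}$ at $i\omega$.*

*Proof.* The first claim holds by parity. Filter $\mathcal A$ by giving $\mathfrak g_1$ degree 1 and $\mathfrak g_0$ degree 2. Commutators with $\mathfrak g_0$ drop in degree, while (2) is homogeneous. By PBW, the elements of degree at most $m$ form $\bigoplus_I e_I\mathcal B_{\lfloor(m-|I|)/2\rfloor}$, and $\operatorname{gr}\mathcal A$ is the Clifford algebra over $S(\mathfrak g_{0,\mathbb C})$ with relations (2). The map $E$ preserves this filtration, and $\operatorname{gr}E$ takes the coefficient of $e_\emptyset$.

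Evaluating the coefficients at $i\omega$ gives the Clifford algebra with relations $\hat X_a\hat X_b+\hat X_b\hat X_a=2\delta_{ab}$. There $e_I^*e_I=1$ and $e_I^*e_J=\pm e_{I\triangle J}$. ∎

## 3. Construction of representations

Let $\mathfrak t\subseteq\mathfrak g_0$ be an abelian subalgebra, and let $z\in\mathfrak t$. Suppose:

**(P1)** The group $e^{\operatorname{ad}\mathfrak t}$ is relatively compact in $\mathrm{GL}(\mathfrak g)$, and the centralizer of $z$ in $\mathfrak g_0$ is $\mathfrak t$.

A vector has *weight* $\lambda\in\mathfrak t^*$ if each $y\in\mathfrak t$ acts on it by $i\lambda(y)$. The *roots* are the nonzero weights of $\mathfrak g_{0,\mathbb C}$. We have
$$\mathfrak g_{0,\mathbb C}=\mathfrak n\oplus\mathfrak t_{\mathbb C}\oplus\bar{\mathfrak n},$$
where $\mathfrak n$ is the sum of the root spaces with $\alpha(z)>0$. We extend elements of $\mathfrak t^*$ by zero on the root spaces.

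We call $(\mathfrak t,z,\omega)$ a *polarization* of $\mathfrak g$ if (P1) holds and $\omega\in\mathfrak t^*$ satisfies:

**(P2)** The functional $\omega$ is positive, and $i\omega([Z,\bar Z])>0$ for $0\neq Z\in\mathfrak n$.

It suffices to check the last inequality on root vectors, since distinct root spaces are orthogonal for this Hermitian form.

*Throughout this section, $G$ is connected and $\mathfrak g$ has a polarization.*

### 3.1. Lowest weight representations of $G$

Put $T=Z(G)\exp\mathfrak t$. This abelian group is open in the centralizer of $\mathfrak t$, and hence closed in $G$. A unitary character $\chi$ of $T$ has a weight $\lambda\in\mathfrak t^*$, defined by $\chi(\exp y)=e^{i\lambda(y)}$.

Every character of the open subgroup $\exp\mathfrak t$ extends to $T$. So the weights of characters are the functionals that map the discrete group $\ker(\exp|_{\mathfrak t})$ into $2\pi\mathbb Z$. They form a group containing all weights of $\mathfrak g_{\mathbb C}$, and their rational multiples are dense in $\mathfrak t^*$. Since (P2) defines an open cone, we may assume that $\omega$ is the weight of a character $\psi$.

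The space $Y=G/T$ has an invariant complex structure with antiholomorphic tangent space $\mathfrak n$ at the base point. Each $\chi$ defines a homogeneous Hermitian holomorphic line bundle $L_\chi$ on $Y$ (see [TW]). Its sections are the functions $f$ on $G$ with $f(gt)=\chi(t)^{-1}f(g)$. A section is holomorphic when the right derivatives $R_Zf$ vanish for all $Z\in\mathfrak n$.

For a local holomorphic section $f$ without zeros and a root vector $Z\in\mathfrak n$, we have
$$R_{\bar Z}R_Z(-\log|f|^2)=R_{[Z,\bar Z]}\log\bar f=i\lambda([Z,\bar Z]).$$
This computes the Chern curvature of $L_\chi$. By (P2), the curvature of $L_\psi$ is an invariant Kähler form $\kappa$. The metric is complete because it is homogeneous.

Let $\mathcal H(\chi)$ be the Hilbert space of square-integrable holomorphic sections of $L_\chi$. Left translation gives a unitary representation of $G$ on it, in which $c\in Z(G)$ acts by $\chi(c)$. If $\mathfrak g$ is compact, then $Y$ is compact and $\mathcal H(\chi)$ is finite-dimensional.

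**Lemma 4.** *For each $\chi$, we have $\mathcal H(\psi^N\chi)\neq0$ for all large integers $N$.*

*Proof.* We may assume $n=\dim_{\mathbb C}Y>0$. We use the Andreotti–Vesentini–Hörmander theorem [De, Ch. VIII, §4]:

> Let $(Y,\kappa)$ be a complete Kähler manifold of dimension $n$, and let $F$ be a Hermitian holomorphic line bundle with curvature at least $\kappa$. Every square-integrable $\bar\partial$-closed $F$-valued $(n,1)$-form $\eta$ equals $\bar\partial u$ for some $u$ with $\|u\|\le\|\eta\|$.

The curvature of $L_\chi\otimes K_Y^{-1}$ is invariant, hence bounded. So for large $N$ the theorem applies to $F=L_\psi^N\otimes L_\chi\otimes K_Y^{-1}$. The $F$-valued $(n,0)$-forms are the sections of $L_{\psi^N\chi}$.

Choose a small coordinate ball and a holomorphic frame $e$ of $L_\psi$ on it, with $|e|^2=\exp(-\varphi)$ and $\frac12|x|^2\le\varphi(x)\le2|x|^2$. Let $e'$ be a holomorphic frame of $L_\chi$ on the ball. Let $\theta$ be a cutoff function supported in the ball and equal to 1 near $0$. Then $s_N=\theta\, e^N\otimes e'$ satisfies
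$$\|s_N\|^2\ge cN^{-n},\qquad\|\bar\partial s_N\|^2\le C\exp(-\delta N),$$
with positive constants independent of $N$. Solve $\bar\partial u_N=\bar\partial s_N$ with $\|u_N\|\le\|\bar\partial s_N\|$. For large $N$, the section $s_N-u_N$ is holomorphic, square-integrable and nonzero. ∎

**Lemma 5.** *If $\mathcal H(\chi)\ne0$, it contains a smooth unit vector $v$ on which $T$ acts by $\chi$ and with $\bar{\mathfrak n}v=0$, such that $V(\chi):=\mathcal Bv=U(\mathfrak n)v$ is dense in the Fréchet space $\mathcal H(\chi)^\infty$.*

*Proof.* Evaluation at $1$ is continuous, and it is nonzero by homogeneity. Let $v$ represent it, so that $f(g)=\langle\pi(g)v,f\rangle$. The vector $v$ is weakly smooth, hence smooth. The conditions defining holomorphic sections give $\pi(t)v=\chi(t)v$ and $\bar{\mathfrak n}v=0$.

A section orthogonal to $\mathcal Bv$ vanishes to infinite order at the base point, so it is zero. Thus $V(\chi)$ is dense in $\mathcal H(\chi)$. Now $V(\chi)$ is spanned by eigenvectors of the self-adjoint operator $-i\,d\pi(z)$, and those with eigenvalue below any given bound span a finite-dimensional space. Therefore $V(\chi)$ contains every vector of bounded spectral support.

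Let $\phi$ be a Schwartz function on $\mathbb R$ with integral 1 and compactly supported Fourier transform. For a smooth vector $w$, the vectors
$$\int k\phi(kt)\,\pi(\exp tz)w\,dt$$
lie in $V(\chi)$. The curve $t\mapsto\pi(\exp tz)w$ is continuous in $\mathcal H(\chi)^\infty$, and it is bounded there by (P1). So these vectors converge to $w$ in $\mathcal H(\chi)^\infty$ as $k\to\infty$. Finally, normalize $v$. ∎

### 3.2. The large weight limit

Fix $\chi$, of weight $\lambda$. For large $N$, let $V_N=V(\psi^N\chi)$. Its generator $v_N$ has weight $\lambda_N=N\omega+\lambda$. An eigenvector of $-iz$ with eigenvalue $\lambda_N(z)+l$ is said to have *level* $l$. A superscript $\le r$ denotes the sum of the levels $l\le r$.

**Lemma 6.** *Let $b\in\mathcal B_d$ have $d$-symbol $p$. For each fixed $r$,*
$$\sup\big\{\|N^{-d}bw-p(i\omega)w\| : w\in V_N^{\le r},\ \|w\|\le1\big\}\longrightarrow0\qquad(N\to\infty).$$

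*Proof.* Elements of $\mathfrak g_{0,\mathbb C}$ raise levels by a bounded amount. By taking products, it therefore suffices to treat $d=1$ and $b\in\mathfrak g_{0,\mathbb C}$, for all $r$.

The weights of $V_N^{\le r}$ differ from $N\omega$ by elements of a finite set independent of $N$, and the weight spaces are orthogonal. So for $y\in\mathfrak t_{\mathbb C}$, the operator $y-iN\omega(y)$ has norm $O(1)$ on $V_N^{\le r}$.

Let $Z\in\mathfrak n$ have root $\alpha$, and let $a_N(r)$ be the norm of $Z$ on $V_N^{\le r}$. The norm of $Z^*=-\bar Z$ on $V_N^{\le r}$ is $a_N(r-\alpha(z))$. We have $[Z^*,Z]\in\mathfrak t_{\mathbb C}$ and
$$\|Zw\|^2=\|Z^*w\|^2+\langle w,[Z^*,Z]w\rangle.$$
Hence $a_N(r)^2\le a_N(r-\alpha(z))^2+O(N)$. As $a_N(r)=0$ for $r<0$, finitely many iterations give $a_N(r)=O(\sqrt N)$. This proves the claim for $Z$ and $\bar Z$, on which $\omega$ vanishes. ∎

### 3.3. Positivity of the induced module

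**Proposition 7.** *For each $\chi$ and all large $N$, there is a unitary representation of $(G,\mathfrak g)$ whose restriction to $G$ is a finite direct sum of spaces $\mathcal H(\chi')$, one of which is $\mathcal H(\psi^N\chi)\neq 0$.*

*Proof.* Let $W=\mathcal A\otimes_{\mathcal B}V_N$, graded so that $V_N$ is even. As a $\mathfrak g_0$-module, $W\cong\Lambda\otimes V_N$. By (3), the formula
$$(a\otimes v,\ a'\otimes v')=\langle v,E(a^*a')v'\rangle$$
defines a Hermitian form on $W$ with $(aw,w')=(w,a^*w')$ for $a\in\mathcal A$. Vectors of different parity or different weight are orthogonal.

*Step 1: positivity at low levels.* Choose $r$, independent of $N$, with $|\mu(z)|\le r$ for every weight $\mu$ of $\Lambda$. Then
$$\Lambda\otimes v_N\subseteq W^{\le r}\subseteq\Lambda\otimes V_N^{\le2r}.$$
Write $w\in W^{\le r}$ as $w=\sum_IN^{-|I|/2}e_I\otimes w_I$ with $w_I\in V_N^{\le2r}$. By Lemmas 3 and 6,
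$$(w,w)=\sum_{I,J}\big\langle w_I,\ N^{-(|I|+|J|)/2}E(e_I^*e_J)w_J\big\rangle=(1+o(1))\sum_I\|w_I\|^2,$$
uniformly in $w$. So for large $N$ the form is positive definite on the finite-dimensional space $W^{\le r}$.

*Step 2: lowest weight vectors generate $W$.* Put $P=\{p\in W^{\le r}:\bar{\mathfrak n}p=0\}$, and let $W^l$ be a level with $l\le r$. Suppose $p\in W^l$ is orthogonal to $ZW^{l-\alpha(z)}$ for every root vector $Z\in\mathfrak n$, where $\alpha$ is the root of $Z$. Then $Z^*p\in W^{l-\alpha(z)}$ is orthogonal to itself, so it is zero by Step 1. Thus $p\in P$.

It follows that $W^l$ is spanned by $P\cap W^l$ and the spaces $ZW^{l-\alpha(z)}$. Induction over the finitely many levels $l\le r$ gives $W^{\le r}\subseteq\mathcal BP$. Since $\mathcal A=\mathcal B\sigma(\Lambda)$, the space $\Lambda\otimes v_N$ generates $W$ over $\mathcal B$. Hence $W=\mathcal BP$.

*Step 3: positivity on all of $W$.* Choose an orthonormal basis $p_1,\dots,p_m$ of $P$ consisting of homogeneous weight vectors, with $p_1=1\otimes v_N$. Their weights are $N\omega+\mu_j$, where the $\mu_j$ lie in a finite set of weights of characters that is independent of $N$.

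For each $\mu$ in this finite set, fix a character $\chi_\mu$ of weight $\mu$, taking $\chi_\lambda=\chi$. By Lemma 4, we can take $N$ so large that all $\mathcal H(\psi^N\chi_\mu)$ are nonzero. Put
$$\mathcal H=\bigoplus_{j=1}^m\mathcal H(\psi^N\chi_{\mu_j}),\qquad\mathcal D=\bigoplus_{j=1}^mV(\psi^N\chi_{\mu_j}).$$
Give the $j$-th summand the parity of $p_j$, and let $v^{(j)}$ be its generator from Lemma 5.

By PBW, $\mathcal B=U(\mathfrak t_{\mathbb C})\oplus(\mathfrak n\mathcal B+\mathcal B\bar{\mathfrak n})$. Let $b_0$ be the first component of $b\in\mathcal B$, viewed as a polynomial on $\mathfrak t_{\mathbb C}^*$. Then
$$(p_j,bp_k)=\delta_{jk}\,b_0\big(i(N\omega+\mu_j)\big)=\langle v^{(j)},bv^{(k)}\rangle.$$
Consequently $\sum_j b_jp_j\mapsto\sum_j b_jv^{(j)}$ is a well-defined, even, $\mathcal B$-linear surjection $W\to\mathcal D$ that preserves the forms. Its kernel is the radical of the form on $W$, which is an $\mathcal A$-submodule.

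So $\mathcal D$ is a graded $\mathcal A$-module on which each $\hat X$ is symmetric. Lemmas 5 and 1 finish the proof. ∎

**Corollary 8.** *The supergroup $(G,\mathfrak g)$ has a unitary representation that is injective on $\mathfrak g$. For each $c\ne1$ in $G$ it has a unitary representation with $\pi(c)\ne1$. If $\mathfrak g$ is compact, all of these can be taken finite-dimensional.*

*Proof.* Choose characters $\chi_1,\dots,\chi_k$ whose weights form a basis of $\mathfrak t^*$. Apply Proposition 7 to $1,\chi_1,\dots,\chi_k$ with a common large $N$, and take the direct sum.

The complexified kernel of $d\pi$ is stable under $\mathfrak t$ and under conjugation. It meets $\mathfrak t_{\mathbb C}$ trivially, because the lowest weights span $\mathfrak t^*$. It contains no root vector $0\ne Z\in\mathfrak n$, because the generator $v$ of $V(\psi^N)$ satisfies $\|Zv\|^2=iN\omega([Z,\bar Z])>0$. Thus $d\pi$ is injective, and so is $\rho$.

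The kernel of $\pi$ is then discrete and normal, hence central. For $1\ne c\in Z(G)$, choose a character $\chi$ of $T$ with $\chi(c)\ne1$. Then $c$ acts nontrivially on one of $\mathcal H(\psi^N)$ and $\mathcal H(\psi^N\chi)$. For large $N$, Proposition 7 applies to both. ∎

## 4. Proofs of Theorems A and B

**Lemma 9.** *A compact positive Lie superalgebra has a polarization.*

*Proof.* Averaging a positive functional gives an invariant positive functional $\omega_0$. Choose a maximal abelian subalgebra $\mathfrak t\subseteq\mathfrak g_0$, a regular element $z\in\mathfrak t$, and an invariant inner product $(\cdot,\cdot)$ on $\mathfrak g_0$, extended complex bilinearly.

For small $\varepsilon>0$, the functional $\omega=\omega_0-\varepsilon(z,\cdot)$ lies in $\mathfrak t^*$ and is positive. For a root vector $0\ne Z\in\mathfrak n$ we get $i\omega([Z,\bar Z])=\varepsilon\alpha(z)(Z,\bar Z)>0$. ∎

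**Lemma 10.** *Let $\mathfrak g$ be positive. Suppose the integral subgroup $H$ with Lie algebra $\mathfrak h=[\mathfrak g_1,\mathfrak g_1]$ is dense in $G$. Then $\mathfrak g$ has a polarization.*

*Proof.* *Step 1: there is a torus $S\subseteq G$ such that $\mathfrak g_0=\mathfrak s+\mathfrak h$ and $\exp(\mathfrak s\cap\mathfrak h)$ is dense in $S$.*

The group $G$ is connected. Since $H$ acts trivially on $\mathfrak g_0/\mathfrak h$, so does $G$. Hence $[\mathfrak g_0,\mathfrak g_0]\subseteq\mathfrak h$.

Let $S'$ be a maximal torus of a maximal compact subgroup of $G$, so that $\pi_1(S')\to\pi_1(G)$ is onto. Let $S$ be the closure of $\exp(\mathfrak s'\cap\mathfrak h)$, and put $Q=\mathfrak g_0/(\mathfrak s+\mathfrak h)$. Then $\mathfrak s'/\mathfrak s$ embeds in $Q$. The image $\Delta$ of $\ker(\exp|_{\mathfrak s'})$ in $Q$ is the lattice of the torus $S'/S$, so it is discrete.

The homomorphism from the universal cover of $G$ onto the vector group $Q$ therefore descends to a continuous surjection $G\to Q/\Delta$. This kills the dense subgroup $H$. Hence $Q=0$.

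*Step 2: construction of $\mathfrak t$ and $z$.* Let $C$ be the set of elements $y=\sum_a[X_a,X_a]$, where $(X_a)$ is a basis of $\mathfrak g_1$. It is the image of the positive definite tensors under the bracket $\beta:S^2\mathfrak g_1\to\mathfrak h$. So it is open in $\mathfrak h$.

For such a $y$, a positive functional $\xi$, and an automorphism $\gamma$ of $\mathfrak h\oplus\mathfrak g_1$, we have
$$\xi(\gamma y)=\sum_a\xi([\gamma X_a,\gamma X_a]).\tag{4}$$
The right side is the square of a Euclidean norm of $\gamma|_{\mathfrak g_1}\in\operatorname{End}(\mathfrak g_1)$. Since $e^{\mathbb R\operatorname{ad}y}$ fixes $y$, this group is bounded on $\mathfrak g_1$, and therefore on $\mathfrak h$. If $y$ also commutes with $\mathfrak s$, the group is bounded on all of $\mathfrak g$.

Let $\mathfrak t$ be maximal among the abelian subalgebras of $\mathfrak g_0$ that contain $\mathfrak s$ and for which $e^{\operatorname{ad}\mathfrak t}$ is relatively compact. Let $\mathfrak h^{\mathfrak t}$ be its centralizer in $\mathfrak h$. Averaging a positive definite tensor over the closure of $e^{\operatorname{ad}\mathfrak t}$ shows that $\mathfrak h^{\mathfrak t}\cap C\neq\emptyset$. By maximality, this open subset of $\mathfrak h^{\mathfrak t}$ lies in $\mathfrak t$. So $\mathfrak h^{\mathfrak t}=\mathfrak t\cap\mathfrak h$, and the centralizer of $\mathfrak t$ in $\mathfrak g_0=\mathfrak s+\mathfrak h$ is $\mathfrak s+(\mathfrak t\cap\mathfrak h)=\mathfrak t$.

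No root vanishes on $\mathfrak t\cap\mathfrak h$. Otherwise $\exp(\mathfrak s\cap\mathfrak h)$, and hence $S$, would act trivially on its root space, and the root would vanish on $\mathfrak t$. We can therefore choose $z\in\mathfrak t\cap C$ on which no root vanishes. Then (P1) holds, and
$$\mathfrak h=(\mathfrak t\cap\mathfrak h)\oplus[z,\mathfrak h],\qquad[z,\mathfrak h]_{\mathbb C}=\mathfrak n\oplus\bar{\mathfrak n}.\tag{5}$$

*Step 3: construction of $\omega$.* By (5) and (P1), $\mathfrak h$ acts on $\mathfrak g_1$ with trace zero. The closure $\Gamma$ of $\operatorname{Ad}(H)|_{\mathfrak g_1}$ in $\mathrm{SL}(\mathfrak g_1)$ is closed in $\operatorname{End}(\mathfrak g_1)$. It preserves $\ker\beta$, and by continuity it acts on $\mathfrak h\oplus\mathfrak g_1$ by automorphisms.

Call $\xi\in\mathfrak h^*$ *regular* if its coadjoint stabilizer $\mathfrak h_\xi$ has minimal dimension. Regular functionals are dense, and their stabilizers are abelian by the Duflo–Vergne theorem [Di, 1.11.7]. Choose $\xi$ both regular and positive.

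By (4), the function $\gamma\mapsto\xi(\gamma z)$ attains its minimum on $\Gamma$ at some $\gamma_0$. The functional $\omega=\xi\circ\gamma_0$ is regular and positive, and $\omega(e^{\operatorname{ad}y}z)\ge\omega(z)$ for all $y\in\mathfrak h$. Differentiating gives
$$\omega([y,z])=0,\qquad\omega([y,[y,z]])\ge0\qquad(y\in\mathfrak h).$$

The first relation says that $\omega$ vanishes on all root spaces and that $z\in\mathfrak h_\omega$. Since $\mathfrak h_\omega$ is abelian, it follows that $\mathfrak h_\omega\subseteq\mathfrak t$.

Apply the second relation to $y=Z+\bar Z$, where $Z\in\mathfrak n$ has root $\alpha$. It gives $2\alpha(z)\,i\omega([Z,\bar Z])\ge0$. If equality holds, the Cauchy–Schwarz inequality gives $\omega([Z,\bar Z'])=0$ for all $Z'$ of root $\alpha$. Since $\omega$ vanishes on root spaces, $\omega([Z,\mathfrak h_{\mathbb C}])=0$. So $Z\in(\mathfrak h_\omega)_{\mathbb C}\subseteq\mathfrak t_{\mathbb C}$, and $Z=0$.

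Any extension of $\omega|_{\mathfrak t\cap\mathfrak h}$ to $\mathfrak t$ now satisfies (P2). ∎

**Proof of Theorem A.** The implication 1 ⇒ 2 is trivial, and 2 ⇒ 3 follows from equation (1).

Assume $\mathfrak g$ is positive. Let $M$ be the closure of the integral subgroup with Lie algebra $[\mathfrak g_1,\mathfrak g_1]$. It is connected and normal in $G$. By Lemma 10, $\mathfrak m\oplus\mathfrak g_1$ has a polarization. A direct sum of representations from Corollary 8 is a faithful unitary representation of $(M,\mathfrak m\oplus\mathfrak g_1)$. Lemma 2 then gives 1.

For the last assertion, the class of ideals described in the theorem contains $\mathfrak g$ and is closed under intersections. So it has a smallest member $\mathfrak r$. By (1), the kernel of each unitary representation belongs to the class, and therefore contains $\mathfrak r$.

Conversely, the closed connected subgroup $R$ with Lie algebra $\mathfrak r_0$ is normal and acts trivially on $\mathfrak g/\mathfrak r$. Thus $(G/R,\mathfrak g/\mathfrak r)$ is a Lie supergroup. It has a faithful unitary representation, whose pullback has kernel $\mathfrak r$ in $\mathfrak g$. ∎

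**Proof of Theorem B.** Subalgebras of $\mathfrak u(p|q)$ are compact, and they are positive by (1). For the converse, apply Lemma 9 and Corollary 8 to the simply connected group with Lie algebra $\mathfrak g_0$.

Now let $G$ be compact and $\mathfrak g$ positive. On the identity component, the first representation in Corollary 8 has finite kernel. Adding finitely many further finite-dimensional representations makes it faithful. Apply Lemma 2. Necessity again follows from (1). ∎

## 5. Classification of unitary Lie superalgebras

### 5.1. Blocks

We use the following notation from [AN].

- $\mathfrak c(n)$ is the compact real form of $\mathfrak{osp}(2|2n-2)$.
- $\mathfrak q(n)\subseteq\mathfrak{su}(n+1|n+1)$ is the compact queer superalgebra with even part $\mathfrak u(n+1)$ and odd part the module $\mathfrak{su}(n+1)$. Its quotient by its centre is $\mathfrak{pq}(n)$.
- For a compact simple Lie algebra $\mathfrak k$, $T\mathfrak k$ has even part $\mathfrak k$, odd part the adjoint module, and zero odd bracket. Its central extension by an invariant inner product on the odd part is $\tilde T\mathfrak k$.

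The even part of $\mathfrak{psu}(2|2)$ is $\mathfrak{su}(2)^2=\mathfrak{so}(4)$. Its odd part is $M_2(\mathbb C)=\mathbb H\oplus i\mathbb H\cong\mathbb R^4\otimes\mathbb R^2$, which we identify with the real $4\times2$ matrices. Let $\mathfrak e$ be the central extension of $\mathfrak{psu}(2|2)$ by $S^2\mathbb R^2$ obtained by adding the invariant term $X^{\mathsf T}Y+Y^{\mathsf T}X$ to the odd bracket.

A *block* is one of the following compact Lie superalgebras $\mathfrak f$.

| Type | $\mathfrak f$ | centre $\mathfrak z(\mathfrak f)$ | $\operatorname{End}_{\mathfrak f_0}(\mathfrak f_1)$ |
|---|---|---|---|
| I | $\mathfrak{su}(p\vert q)$, $p>q\ge1$; $\ \mathfrak c(n)$, $n\ge2$ | $0$ | $\mathbb C$ |
| II | $\mathfrak{su}(p\vert p)$, $p\ge3$ | $\mathbb R$ | $\mathbb C$ |
| III | $\mathfrak e$ | $S^2\mathbb R^2$ | $M_2(\mathbb R)$ |
| IV | $\mathfrak q(n)$, $n\ge2$ | $\mathbb R$ | $\mathbb R$ |
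| V | $\tilde T\mathfrak k$ | $\mathbb R$ | $\mathbb R$ |

To verify the last column, note that in types I and II, $\mathfrak f_{1,\mathbb C}$ is a sum of two inequivalent conjugate irreducible modules. The $\mathfrak{so}(4)$-module $\mathbb R^4$ and the adjoint modules are absolutely irreducible.

Write $\mathfrak f_0=\mathfrak k\oplus\mathfrak z(\mathfrak f_0)$ with $\mathfrak k=[\mathfrak f_0,\mathfrak f_0]$. Let $Q(X)$ be the component of $[X,X]$ in $\mathfrak z(\mathfrak f_0)$. In type III, $Q(X)=2X^{\mathsf T}X$. In the other types, $\mathfrak z(\mathfrak f_0)$ is a line and $Q$ is a nonzero invariant quadratic form on an irreducible module, so it is definite. In every type, therefore:

**(Q1)** If $\sum_i Q(X_i)=0$, then all $X_i=0$.

**(Q2)** Every $\mathfrak f_0$-invariant real quadratic form on $\mathfrak f_1$ is a linear function of $Q$.

In types II–V we have $\mathfrak z(\mathfrak f)=\mathfrak z(\mathfrak f_0)$, and we let $\mathfrak z_+(\mathfrak f)$ be the cone of sums of values of $Q$. This is a half-line, except in type III, where it is the cone of positive semidefinite matrices. In type I put $\mathfrak z_+(\mathfrak f)=0$.

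In types IV and V, fix a module isomorphism $D:\mathfrak f_1\to\mathfrak k$ and extend it by zero on $\mathfrak f_0$. For odd $X,Y$ we have $[DX,Y]=[X,DY]$. So $D$ is an odd derivation with $D^2=0$. In types I–III put $D=0$.

### 5.2. The theorem

Choose the following data:

- blocks $\mathfrak f^1,\dots,\mathfrak f^r$, with associated $\mathfrak k_j$, $Q_j$, $D_j$;
- a finite-dimensional real vector space $\mathfrak b$;
- functionals $\ell_j\in\mathfrak b^*$, which are zero in types I–III, arbitrary in type IV, and nonzero in type V.

Make $S^2\mathfrak b\oplus\mathfrak b$ a Lie superalgebra with central even part $S^2\mathfrak b$ and $[u,u]=u\otimes u$ for $u\in\mathfrak b$. Let $u$ act on $\mathfrak f^j$ by $\ell_j(u)D_j$, and let $S^2\mathfrak b$ act by zero. Define
$$\mathfrak U=\Big(\bigoplus_j\mathfrak f^j\Big)\rtimes(S^2\mathfrak b\oplus\mathfrak b),\qquad
\mathfrak Z=S^2\mathfrak b\oplus\bigoplus_j\mathfrak z(\mathfrak f^j),\qquad
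\mathfrak Z_+=S^2_+\mathfrak b+\sum_j\mathfrak z_+(\mathfrak f^j),$$
where $S^2_+\mathfrak b$ is the positive semidefinite cone. Then $\mathfrak U$ is compact and generated by its odd part, and $\mathfrak Z$ is central.

**Theorem C.**

*(a) Up to isomorphism, the unitary Lie superalgebras with $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$ are exactly the quotients $\mathfrak U/\mathfrak v$, where $\mathfrak v\subseteq\mathfrak Z$ is a linear subspace with $\mathfrak v\cap\mathfrak Z_+=0$.*

*(b) Up to isomorphism, the unitary Lie superalgebras are exactly the semidirect products $(\mathfrak U/\mathfrak v)\rtimes\mathfrak l$ with $\mathfrak U/\mathfrak v$ as in (a). Here $\mathfrak l$ is a compact Lie algebra. It acts trivially on the even part, and on the odd part through an arbitrary homomorphism into $\mathfrak d=\mathfrak d_{\mathfrak b}\oplus\bigoplus_j\mathfrak d_j$, where*

- $\mathfrak d_{\mathfrak b}=\{\delta\in\mathfrak{gl}(\mathfrak b):\ \delta\cdot S^2\mathfrak b\subseteq\mathfrak v\text{ and }\ell_j\circ\delta=0\text{ for all }j\}$;
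- $\mathfrak d_j=i\mathbb R$ *in types I and II;*
- $\mathfrak d_j=\{\delta\in\mathfrak{sl}_2(\mathbb R):\ \delta\cdot\mathfrak z(\mathfrak f^j)\subseteq\mathfrak v\}$ *in type III;*
- $\mathfrak d_j=0$ *in types IV and V.*

**Remark.** In particular, $\mathfrak e$ is unitary. It is itself an ideal of the form $\mathfrak g(j)$ considered in [AN], and its centre is three-dimensional. So it is missing from [AN, Theorem 5.2]. The cause is that the odd part of $\mathfrak{psu}(2|2)$ is reducible, contrary to the last sentence of [AN, Theorem 2.3]. The three-dimensional central extension of $\mathfrak{psl}(2|2)$ is itself well known [IK, Be].

We use two results from [AN], neither of which depends on that irreducibility claim.

**(AN1)** *(The list in Theorem 2.3.)* The compact simple Lie superalgebras with nonzero odd part are $\mathfrak{su}(p|q)$ with $p>q\ge1$, $\mathfrak{psu}(p|p)$ with $p\ge2$, and $\mathfrak{pq}(n)$, $\mathfrak c(n)$ with $n\ge2$.

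**(AN2)** *(Equation (4.2), Lemmas 4.1–4.3, Propositions 4.5(i)–(iii) and 4.7.)* Suppose $\mathfrak g$ is a semisimple $\mathfrak g_0$-module and $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$. Let $\mathfrak b$ be the centralizer of $\mathfrak g_0$ in $\mathfrak g_1$. Then $[\mathfrak b,\mathfrak b]$ is central, and there are pairwise commuting ideals $\mathfrak i^j$ with $\mathfrak g_1=\mathfrak b\oplus\bigoplus_j\mathfrak i^j_1$. The centre of $\mathfrak i^j$ is even and central in $\mathfrak g$. The quotient of $\mathfrak i^j$ by its centre is either simple with nonzero odd part, or $T\mathfrak k$ with $\mathfrak k$ simple. In the latter case $[\mathfrak b,\mathfrak i^j_1]\ne0$.

### 5.3. Proof of Theorem C

*Step 1: for $\mathfrak v\subseteq\mathfrak Z$, the quotient $\mathfrak U/\mathfrak v$ is unitary if and only if $\mathfrak v\cap\mathfrak Z_+=0$.*

By Theorem B, we need only decide when it is positive. Let $\mathrm{pr}$ be the projection of $\mathfrak U_0$ onto its centre along $\bigoplus_j\mathfrak k_j$. For $X=u+\sum_jX_j\in\mathfrak U_1$, the terms $[u,X_j]$ lie in $\mathfrak k_j$. Hence
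$$\mathrm{pr}[X,X]=u\otimes u+\sum_jQ_j(X_j).\tag{6}$$

Suppose $\mathfrak v\cap\mathfrak Z_+=0$, and suppose a sum of squares $[X,X]$ lies in $\mathfrak v$. This sum equals its projection, and its type I components vanish. By (6) it lies in $\mathfrak Z_+$, so it is zero. By (6) and (Q1), all the $X$ vanish. Thus $\mathfrak U/\mathfrak v$ is positive.

Conversely, $\mathrm{pr}$ is the average over the compact group generated by the $e^{\operatorname{ad}\mathfrak k_j}$. It therefore maps each element into the convex hull of its orbit, and so maps sums of squares to sums of squares. By (6), every element of $\mathfrak Z_+$ is a sum of squares. Positivity of $\mathfrak U/\mathfrak v$ thus forces $\mathfrak v\cap\mathfrak Z_+=0$.

*Step 2: every unitary $\mathfrak g$ with $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$ has the form $\mathfrak U/\mathfrak v$ with $\mathfrak v\subseteq\mathfrak Z$.*

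Let $\mathfrak i=\mathfrak i^j$ be an ideal from (AN2). By (AN1), $\mathfrak i/\mathfrak z(\mathfrak i)\cong\bar{\mathfrak f}:=\mathfrak f/\mathfrak z(\mathfrak f)$ for some block $\mathfrak f=\mathfrak f^j$.

The Lie algebra $\mathfrak i_0$ is compact, so $\mathfrak z(\mathfrak i)$ has a complementary ideal in it. Hence $\mathfrak i=\bar{\mathfrak f}\oplus\mathfrak z(\mathfrak i)$, where the bracket of $\bar{\mathfrak f}$ is modified only on odd elements, by an invariant symmetric map $\eta:\mathfrak f_1\times\mathfrak f_1\to\mathfrak z(\mathfrak i)$.

By (Q2), $\eta(X,X)=\tau(Q(X))$ for a linear map $\tau:\mathfrak z(\mathfrak f_0)\to\mathfrak z(\mathfrak i)$. Extend $\tau$ by zero on $\mathfrak k\oplus\mathfrak f_1$. Then
$$\phi_j:\mathfrak f\to\mathfrak i,\qquad x\mapsto(\bar x,\tau(x)),$$
is a homomorphism. It identifies $\mathfrak f_1$ with $\mathfrak i_1$, and $\mathfrak k$ with $[\mathfrak i_0,\mathfrak i_0]$.

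For $u\in\mathfrak b$, the map $\operatorname{ad}u$ kills $\mathfrak i_0$ and maps $\mathfrak i_1=[\mathfrak k,\mathfrak i_1]$ equivariantly into $\mathfrak k$. In types I–III it is zero, because the $\mathfrak k$-module $\mathfrak f_{1,\mathbb C}$ has no zero weight, whereas each simple constituent of $\mathfrak k_{\mathbb C}$ has one. In types IV and V it equals $\ell_j(u)D_j$ for some $\ell_j\in\mathfrak b^*$, by absolute irreducibility. In type V, $\ell_j\ne0$ by (AN2).

The maps $\phi_j$, $u\mapsto u$ and $u\otimes u\mapsto[u,u]$ therefore combine to a homomorphism $\mathfrak U\to\mathfrak g$. It is bijective on odd parts, and hence surjective. Its kernel $\mathfrak v$ is an even ideal, so it centralizes $\mathfrak U_1$. Since $\bar{\mathfrak f}_0$ acts faithfully on $\mathfrak f_1$ for every block, $\mathfrak v\subseteq\mathfrak Z$. Together with Step 1, this proves (a).

*Step 3: the general case.* If $\mathfrak g$ is unitary, so is $\mathfrak g'=[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$. By (a), $\mathfrak g'\cong\mathfrak U/\mathfrak v$. The ideal $\mathfrak g_0'$ has a complementary compact ideal $\mathfrak l$ in $\mathfrak g_0$. So $\mathfrak g=\mathfrak g'\rtimes\mathfrak l$, with $\mathfrak l$ acting by even derivations that vanish on $\mathfrak g'_0$.

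Conversely, any such semidirect product is positive, and its even part is a compact Lie algebra. Let $\omega_0$ be an invariant positive functional on $\mathfrak g'_0$. The even part preserves the inner product $\omega_0([X,Y])$ on the odd part. So the semidirect product is compact, and it is unitary by Theorem B.

It remains to identify these derivations with $\mathfrak d$. They are the maps $\delta\in\operatorname{End}_{\mathfrak U_0}(\mathfrak U_1)$ such that
$$[\delta X,Y]+[X,\delta Y]\in\mathfrak v\qquad(X,Y\in\mathfrak U_1).\tag{7}$$
Such a $\delta$ preserves the invariants $\mathfrak b$ and each $\mathfrak f^j_1=[\mathfrak k_j,\mathfrak U_1]$. It is skew for $\omega_0([X,Y])$. By the table, its restriction to $\mathfrak f^j_1$ lies in $i\mathbb R$ in types I and II, lies in $\mathfrak{sl}_2(\mathbb R)$ in type III, and is zero in types IV and V.

For $\delta$ of this form, we evaluate (7) on each pair of summands where it is not trivially satisfied.

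- On a block of type I or II it always holds. Multiplication by $i$ is induced by the centre of $\mathfrak f_0$ in type I, and by the centre of $\mathfrak u(p|p)_0$ in type II.
- On a block of type III, every equivariant bilinear map $\mathbb R^4\times\mathbb R^4\to\mathfrak{so}(4)$ is alternating. So the $\mathfrak{so}(4)$-component of the symmetric odd bracket factors through $\Lambda^2\mathbb R^4\otimes\Lambda^2\mathbb R^2$, and is $\mathfrak{sl}_2(\mathbb R)$-invariant. Condition (7) becomes $\delta\cdot\mathfrak z(\mathfrak f^j)\subseteq\mathfrak v$.
- On $\mathfrak b\times\mathfrak b$ it says $\delta\cdot S^2\mathfrak b\subseteq\mathfrak v$.
- For $u\in\mathfrak b$ and $Y\in\mathfrak f^j_1$ it says $\ell_j(\delta u)D_jY\in\mathfrak v\cap\mathfrak k_j=0$, that is, $\ell_j\circ\delta=0$.

These are the conditions defining $\mathfrak d$. ∎
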